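\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\rs}{\mathbin{\hat{+}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{A short proof of Shkredov's theorem\\ on sumsets in quadratic residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
Annotation.
\end{center}

{\it\small
Shkredov found all sets $A\subseteq\F_p$ whose sumset or restricted sumset is
the set of quadratic residues. We derive his classification from one
elementary inequality and the fact that two circles meet in at most two
points. The proof needs neither the multiplier theorem nor Stepanov's method.
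}

\section{Introduction}

Throughout, $p$ is an odd prime and $R$ is the set of nonzero squares in
$\F_p$. For $A,B\subseteq\F_p$ write
$$
  A+B=\{a+b : a\in A,\ b\in B\},\qquad
  A\rs A=\{a+b : a,b\in A,\ a\ne b\}.
$$
S\'ark\"ozy \cite{Sa} conjectured that for large $p$ there is no decomposition
$R=A+B$ with $|A|,|B|\ge2$. Hanson and Petridis \cite{HP} confirmed this for
almost all primes, and Kalmynin \cite{Ka} proved it in full. The case $A=B$
and its restricted analogue had been settled earlier by Shkredov
\cite[Theorem 1.2]{Sh}, whose result is our subject.

\begin{theorem}[Shkredov]\label{t:main}
Let $p$ be an odd prime and $A\subseteq\F_p$.

{\bf 1)} If $A+A=R$, then $p=3$ and $A=\{2\}$.

{\bf 2)} If $A\rs A=R$, then $p\in\{3,7,13\}$ and $A$ is one of the four sets
in Example~\ref{e:sets}.
\end{theorem}

The difficulty lies in the second part. In \cite{Sh} a long sequence of
estimates and case distinctions shows that $A$ is a perfect difference set.
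Such sets are then treated by means of Hall's multiplier theorem and
convolution identities. Yip \cite{Y} used Stepanov's method to prove that
$A\rs A\ne R$ in every field of odd order $q>13$. Yip and Yoo \cite{YY}, and
Cochrane, Yip and Yoo \cite{CYY}, solved the equation $A\rs A=H$ for all
proper subgroups $H$ of $\F_p^*$. They construct auxiliary polynomials with
zeros of high order on $A$, compute further Taylor coefficients at these
zeros, and analyse the resulting differential identities.

Our proof has two short steps. As in \cite{Sh}, one of them shows that $A$ is
a perfect difference set. Its ingredients are the second moment of a character
sum, the parity of that sum, a bound for its level sets, and its value at
zero. All four come from \cite[Theorems 3.3 and 4.3]{Sh}; for the first two see
also Bachoc, Matolcsi and Ruzsa \cite{BMR}. The simplification is that they
combine into a single inequality (Lemma~\ref{l:main}), which does the work of
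all the estimates at once.

The other step appears to be new. We count the solutions instead of looking
for multipliers. A solution is determined by one complex number, and this
number lies on two fixed circles. So there are at most two solutions. But the
dilate of a solution by a quadratic residue is again a solution, and this
forces $|A|\le5$.

Sections \ref{s:notation}--\ref{s:restricted} contain the whole proof, and use
no result from the papers above. Section~\ref{s:remarks} is a supplement in
which we also recover Yip's theorem.

\section{Notation and auxiliary results}\label{s:notation}

We put $t=|R|=(p-1)/2$, $n=|A|$ and $\lambda\cdot A=\{\lambda a: a\in A\}$.
Let $\chi$ be the Legendre symbol, with $\chi(0)=0$. Then $\sum_x\chi(x)=0$,
and $\chi(x)\equiv x^t\pmod p$ by Euler's criterion. Define the integer-valued
function
$$
  g(x)=1+\sum_{a\in A}\chi(x+a),\qquad x\in\F_p .
$$
The sum $\sum_x\chi(x+a)\chi(x+b)$ equals $p-1$ if $a=b$, and otherwise it
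equals $\sum_{y\ne0}\chi(1+(b-a)/y)=-1$. Hence
\begin{equation}\label{f:moment}
  \sum_x g(x)^2=p+n(p-1)-n(n-1)=p+n(p-n).
\end{equation}

Let $\zeta=e^{2\pi i/p}$, and put $\sigma(S)=\sum_{s\in S}\zeta^s$ for
$S\subseteq\F_p$.

\begin{lemma}\label{l:inj}
A proper subset $S$ of $\F_p$ is determined by $\sigma(S)$. In particular,
$\sigma(R)\ne\sigma(\emptyset)=0$.
\end{lemma}

\begin{proof}
The minimal polynomial of $\zeta$ over $\mathbb{Q}$ is $1+X+\dots+X^{p-1}$.
So if $\sigma(S)=\sigma(S')$, the indicator functions of $S$ and $S'$ differ
by a constant. For proper subsets this constant is zero.
\end{proof}

\begin{definition}
We call $S\subseteq\F_p$ a {\it perfect difference set} if every nonzero
element of $\F_p$ equals $s-s'$ for exactly one pair $(s,s')\in S\times S$.
\end{definition}

Nonzero dilations preserve this property. Since $\sum_{x\ne0}\zeta^x=-1$, a
perfect difference set $S$ satisfies
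\begin{equation}\label{f:pds}
  |S|(|S|-1)=p-1,\qquad |\sigma(S)|^2=|S|-1 .
\end{equation}

\section{Sumsets}\label{s:sumsets}

The following inequality serves both parts of Theorem~\ref{t:main}.

\begin{lemma}\label{l:main}
For every set $A\subseteq\F_p$ of size $n$, where $0<n<p$,
$$
  \sum_{x\in A\cup\{0\}} g(x)^2\le n(p-n)+3n+1 .
$$
\end{lemma}

\begin{proof}
Let $T$ be the complement of $A\cup\{0\}$, so that $|T|\ge 2t-n$. By
\eqref{f:moment} we have to show that
$$
  \sum_{x\in T}g(x)^2\ge 2t-3n .
$$
For $x\notin -A$ the number $g(x)$ is a sum of $n+1$ terms $\pm1$. If $n$ is
even, then $g$ is odd outside $-A$, and the sum is at least $|T|-n\ge2t-2n$.

Let $n$ be odd, so that $g$ is even outside $-A$. Every zero of $g$ is a root
of $1+\sum_{a\in A}(X+a)^t\in\F_p[X]$, a polynomial with leading term
$nX^t\ne0$. Hence $g\ne0$ at no fewer than $|T|-t\ge t-n$ points of $T$. Each
of them contributes at least $2$, apart from at most $n$ points of $-A$, which
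contribute at least $1$. The total is at least $2(t-n)-n$.
\end{proof}

\begin{proof}[Proof of part 1) of Theorem~\ref{t:main}]
Let $A+A=R$. Then $0<n<p$ and $g=n+1$ on $A$. Also $t\le n(n+1)/2$, that is,
$p-n\le n^2+1$. Lemma~\ref{l:main} gives
$$
  n(n+1)^2\le n(n^2+1)+3n+1,
$$
or $2n^2\le 3n+1$. Thus $n=1$, whence $t=1$, $p=3$ and $A=\{2\}$.
\end{proof}

\section{Restricted sumsets}\label{s:restricted}

\begin{example}[{\cite[Example 4.1]{Sh}}]\label{e:sets}
Each of the following is a perfect difference set with $A\rs A=R$.

{\bf (a)} $p=3$, $R=\{1\}$: \ $A=\{0,1\}$.

{\bf (b)} $p=7$, $R=\{1,2,4\}$: \ $A=\{3,5,6\}$.

{\bf (c)} $p=13$, $R=\{1,3,4,9,10,12\}$: \ $A=\{0,1,3,9\}$ and
$A=\{0,4,10,12\}$.
\end{example}

\begin{proposition}\label{p:circles}
Example~\ref{e:sets} lists all perfect difference sets $A\subseteq\F_p$ with
$A\rs A=R$.
\end{proposition}

\begin{proof}
Fix $p$, let $\mathcal A$ be the family of such sets, and let
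$A\in\mathcal A$. By \eqref{f:pds} we have $\binom n2=t$. So $n$ depends only
on $p$, and each element of $R$ is the sum of exactly one two-element subset
of $A$. Therefore
$$
  \sigma(A)^2=v+2\sigma(R),\qquad\text{where } v=\sigma(2\cdot A).
$$
Applying \eqref{f:pds} to $2\cdot A$ and to $A$, we get
\begin{equation}\label{f:circles}
  |v|=\sqrt{n-1},\qquad |v+2\sigma(R)|=n-1 .
\end{equation}
These two circles depend only on $p$. By Lemma~\ref{l:inj} their centres are
different, and $v$ determines $A$. Hence $|\mathcal A|\le2$.

On the other hand, $\lambda\cdot A\in\mathcal A$ for every $\lambda\in R$. So
for a fixed nonzero $a\in A$, the $t$ elements $\lambda a$, $\lambda\in R$,
are covered by at most two sets of size $n$. Thus $\binom n2\le2n$, that is,
$n\le5$. Since $p=n^2-n+1$ and $21$ is not prime, $p$ is $3$, $7$ or $13$.

For $p=13$, Example~\ref{e:sets} already gives two members of $\mathcal A$.
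For $p=7$ and $A=\{a,b,c\}$ we have $2(a+b+c)=1+2+4=0$, so the pair sums are
$-a,-b,-c$ and $A=-R=\{3,5,6\}$. For $p=3$ the only two-element set with sum
$1$ is $\{0,1\}$.
\end{proof}

It remains to remove the assumption on differences.

\begin{theorem}\label{t:pds}
If $A\subseteq\F_p$ and $A\rs A=R$, then $(2\cdot A)\cap R=\emptyset$ and $A$
is a perfect difference set.
\end{theorem}

\begin{proof}
Clearly $2\le n<p$, and $m=\binom n2-t$ is a nonnegative integer. Since
$p-n=(n-1)^2-2m$, Lemma~\ref{l:main} reads
\begin{equation}\label{f:excess}
  E:=\sum_{x\in A\cup\{0\}}g(x)^2-n(n-1)^2\le 3n+1-2mn .
\end{equation}
For every $a\in A$ we have $g(a)=n+\chi(2a)\ge n-1$. A single $a\in A$ with
$2a\in R$ would therefore give $E\ge(n+1)^2-(n-1)^2=4n$, contrary to
\eqref{f:excess}. So $(2\cdot A)\cap R=\emptyset$.

Next we show that $m=0$, in other words, that different two-element subsets of
$A$ have different sums. For $n\le3$ this holds because any two of them share
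an element. Let $n\ge4$. If $0\in A$, then $g(0)=n$ and $E\ge 2n-1$. If
$0\notin A$, then $\chi(a)=-\chi(2)$ for all $a\in A$, so $g(0)=1\pm n$ and
again $E\ge(n-1)^2\ge2n-1$. Now \eqref{f:excess} yields $2mn\le n+2<2n$, and
$m=0$.

Thus the sums of two-element subsets are distinct and lie in $R$, while the
sums $a+a$ are distinct and lie outside $R$. Consequently $a+d=b+c$ with
$a,b,c,d\in A$ implies $\{a,d\}=\{b,c\}$. This means that the nonzero
differences of elements of $A$ are distinct. There are $n(n-1)=p-1$ of them,
so $A$ is a perfect difference set.
\end{proof}

Theorem~\ref{t:pds} and Proposition~\ref{p:circles} together prove part 2) of
Theorem~\ref{t:main}.

\section{Concluding remarks}\label{s:remarks}

The assumption that $p$ is odd, implicit in \cite{Sh}, is needed: in $\F_2$ the
set $A=\{0,1\}$ satisfies $A\rs A=\{1\}$.

Our argument does not reach the subgroups of higher index treated in
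\cite{YY,CYY}. It does extend to the squares of any finite field of odd order.
Lemma~\ref{l:inj} fails there, but one can use \eqref{f:circles} for all
additive characters at once. Formula \eqref{f:line} below is the Fourier form
of convolution identities from the proof of \cite[Proposition 4.2]{Sh}.

\begin{theorem}[Yip {\cite[Theorem 1.1]{Y}}]
Let $q$ be an odd prime power and $R$ the set of nonzero squares in $\F_q$. If
$A\rs A=R$ for some $A\subseteq\F_q$, then $q\in\{3,7,13\}$.
\end{theorem}

\begin{proof}
Let $\chi$ now be the quadratic character of $\F_q$, and $t=(q-1)/2$. The
proofs of Lemma~\ref{l:main} and Theorem~\ref{t:pds} used primality only to
see that the polynomial $1+\sum_{a\in A}(X+a)^t$ is nonzero. This remains true
here: if its coefficient $n$ at $X^t$ vanishes in $\F_q$, then its value at a
nonzero $a\in A$ is $n+\chi(2a)=\pm1$. So $A$ is a perfect difference set,
$q=n^2-n+1$, and $D=2\cdot A$ is disjoint from $R$. Also
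$D\cap(-D)\subseteq\{0\}$, because $0\notin A\rs A$. We must show that
$n\le4$.

For a nontrivial additive character $\psi$ put $v=\sum_{d\in D}\psi(d)$ and
$G=\sum_x\chi(x)\psi(x)$. The Gauss sum satisfies $|G|^2=q$ and
$\overline G=\chi(-1)G$, see \cite[Chapter 5]{LN}. Since
$2\sum_{r\in R}\psi(r)=G-1$, the derivation of \eqref{f:circles} gives
$|v|^2=n-1$ and $|v+G-1|^2=(n-1)^2$. Subtracting, we obtain
\begin{equation}\label{f:line}
  \re\bigl(v(\overline G-1)\bigr)=\re G-n .
\end{equation}

Suppose $\chi(-1)=1$, so that $G$ is real. Multiplying \eqref{f:line} by
$(G+1)/(n-1)$ gives $n\re v+G=n-1$. Hence all nontrivial Fourier coefficients
of the function $\frac n2(1_D+1_{-D})+\chi$ are equal, and the function is
constant on $\F_q\setminus\{0\}$. It equals $1$ on $R$ and $n/2-1$ on
$D\setminus\{0\}$. So $n=4$.

Suppose $\chi(-1)=-1$, so that $G=\pm i\sqrt q$. Then \eqref{f:line} gives
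$q(\im v)^2=(n-\re v)^2$, which also holds for the trivial character, where
$v=n$. Put $k=|D\setminus\{0\}|\ge1$. Averaging over all $\psi$ and using
orthogonality, we find $qk/2=k^2+k/2$. So $n^2-n+1=2k+1\le2n+1$, and $n\le3$.
\end{proof}

\end{document}
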